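\documentclass[11pt]{amsart}
\usepackage[letterpaper,hmargin=1.4in,vmargin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Cocycle of the Fractional Loop Algebra]{Anticommuting Operators and the Cocycle of the Fractional Loop Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hekmati and Mickelsson that the
abelian extension of the fractional loop algebra $L_q\mathfrak g$ is defined by
a cocycle vanishing on the positive and on the negative Fourier modes. The proof
rests on the fact that the sum and the difference of two involutions
anticommute. Interchanging the sum and the difference gives the relation to
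the central extension of the smooth loop algebra.
\end{abstract}

\maketitle

\section{Introduction}

Highest weight modules for an affine Lie algebra can be defined because the
cocycle of the central extension vanishes on loops with only positive, or only
negative, Fourier modes, \cite{PS}. For loops of low regularity this cocycle
diverges. It has to be replaced by a cocycle with values in the functions on an
infinite-dimensional Grassmannian, as for current algebras in higher
dimensions, \cite{MR}. Such cocycles have been obtained from regularized
determinant bundles, \cite{MR}, \cite{St}, and from noncommutative descent
equations, \cite{Lan}, \cite{LMR}. They need not have the vanishing property.

Hekmati and Mickelsson considered a family $\tilde c_p$ of such cocycles on the
fractional loop algebra $L_q\mathfrak g$. They proved that $\tilde c_p$ is
cohomologous to a cocycle $c_p$ which does have the vanishing property,
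\cite[Theorem 4.1]{HM}. This is the result on which their highest weight
modules are built. Their proof expands the coboundary of a 1-cochain, separates
even from odd powers, integrates the odd powers by parts, and matches the
outcome with a part of $\tilde c_p$ by splitting, shifting and reversing the
sums. We know of no other proof in the literature.

In this paper we show that no such matching is needed. Let $\epsilon$ be the
involution defining the Fourier polarization and $F$ the involution defining a
point of the Grassmannian. Then $\tilde c_p$, the coboundary and $c_p$ are the
values of one linear expression at $F-\epsilon$, at $F+\epsilon$ and at
$-2\epsilon$. The theorem is thus reduced to
\[(F-\epsilon)-(F+\epsilon)=-2\epsilon \ .\]
Only the formula for the coboundary requires an argument. It follows from a
single commutator identity, because $F-\epsilon$ and $F+\epsilon$ anticommute.

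This anticommutation relation is the basis of the work of Avron, Seiler and
Simon on pairs of projections, \cite{ASS}, and was known to Kato; see
\cite{Si17} for its history. The 1-cochain, and the final observation about
triangular matrices, are taken from \cite{HM}. Separating a conjugation term
from the Lie derivative is a familiar device, used for instance in \cite{Lan};
here we separate only half of it. What is new is the use of $F+\epsilon$ to
evaluate the coboundary.

Section 2 fixes the notation and the rules for the conditional trace. The
theorem is proved in Section 3. In Section 4 we interchange $F-\epsilon$ and
$F+\epsilon$ to obtain the companion result \cite[Theorem 4.3]{HM} on smooth
loops, for which the computation is omitted in \cite{HM}. The known fact that
$\tilde c_p$ is a cocycle is checked in the Appendix, so that we depend on no
result of \cite{HM}.

\section{The Lie algebra $\gl_r$ and the conditional trace}

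Let $G$ be a compact semisimple Lie group, $\mathfrak g$ its complexified Lie
algebra and $V$ a faithful finite-dimensional representation. Write
$\mathcal H=L^2(S^1,V)=\mathcal H_+\oplus\mathcal H_-$ for the splitting into
nonnegative and negative Fourier modes, and let $\epsilon=\pm1$ on
$\mathcal H_\pm$. The words diagonal and triangular refer to the
$2\times2$ block form of an operator in this splitting. For $r\geq\frac12$ let
\[\gl_r=\{X\in\mathcal B(\mathcal H)\ |\ dX:=[\epsilon,X]\in L_{2r}\} \ ,\]
where $L_{2r}$ is the Schatten ideal. This is a Banach algebra with the norm
$\|X\|+\|dX\|_{2r}$, and $GL_r$ is its group of invertible elements.

The fractional loop algebra $L_q\mathfrak g$, $q>0$, consists of the continuous
loops in $\mathfrak g$ which belong to $\gl_r$ as multiplication operators,
where $r=\max\{\frac12,\frac1{2q}\}$. The loops with only positive Fourier modes
form a subalgebra $L_q\mathfrak g_+$. They preserve $\mathcal H_+$ and so are
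upper triangular. Likewise the loops in $L_q\mathfrak g_-$, with only negative
modes, are lower triangular.

For $g\in GL_r$ we set
\[F=g^{-1}\epsilon g \ ,\qquad B=F-\epsilon=g^{-1}dg \ ,\qquad C=F+\epsilon \ .\]
The involutions $F$ with $g$ unitary are the points of the Grassmannian $Gr_r$,
but we shall not need unitarity. From $F^2=\epsilon^2=1$ we get
\begin{equation}\label{anti}
BC=-CB \ ,\qquad B^2+C^2=4 \ .
\end{equation}
In particular $B^2$ commutes with $C-B=2\epsilon$, that is, $B^2$ is diagonal.

An element $X\in\gl_r$ acts on smooth functions of $B$ as the derivative
$\Lie_X$ along the curve $ge^{tX}$. Thus
\begin{equation}\label{lie}
\Lie_XB=\Lie_XC=[F,X]=\tfrac12[B,X]+\tfrac12[C,X] \ .
\end{equation}
Our cochains take values in this module of functions, and we suppress the
argument $B$. The coboundary of a 1-cochain is
\[(\delta\eta)(X,Y)=\Lie_X\eta(Y)-\Lie_Y\eta(X)-\eta([X,Y]) \ .\]

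From now on $p\geq0$ is an integer and $\frac12\leq r\leq p+1$. This includes
the case $r=p$ of \cite{HM}. The conditional trace is
$\Str W=\Tr W_{++}+\Tr W_{--}$, defined when the two diagonal blocks are trace
class. The next lemma is standard, \cite{Co}, \cite{Lan}.

\begin{lemma}\label{trace}
Let $W$ be a product of elements of $\gl_r$ in which at least $2p+1$ factors are
of the form $B$ or $dX$. Then $\Str W$ exists and is invariant under cyclic
permutations of the factors.
\end{lemma}

\begin{proof}
Write $B=g^{-1}dg$ and expand $W_{++}$ and $W_{--}$ in blocks. Each nonzero term
contains at least $2p+1$ off-diagonal blocks. Their number is even, hence at
least $2p+2$, and they lie in $L_{2r}\subset L_{2p+2}$. By the H\"older
inequality the term and its cyclic permutations are trace class, and so they
have the same trace, \cite{Si05}.
\end{proof}

The same estimate shows that $\Str W$ is a bounded multilinear function of the
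factors $g^{-1},dg,X,\ldots$, so we may differentiate under $\Str$. By linearity
$[B,X]$ and $[C,X]=[B,X]+2dX$ may also serve among the $2p+1$ factors. Finally,
if a product $W$ contains $2p$ factors $B$, then
\begin{equation}\label{stokes}
\Str\,[C,W]=\Str\,[B,W]+2\Str\,[\epsilon,W]=0 \ ,
\end{equation}
by the lemma and because $[\epsilon,W]$ is off-diagonal.

\section{Lie algebra cocycles}

The cocycle considered in \cite{HM} is
\[\tilde c_p(X,Y)=4^p\sum_{k=0}^p(-1)^k
\Str\big(B^{2p+1-k}XB^kY-B^{2p+1-k}YB^kX\big) \ .\]
For $A$ a linear combination of $F$ and $\epsilon$, define
\[\beta_A(X,Y)=\sum_{i+j=p}\Str\big(B^{2i}[A,X]B^{2j}Y\big) \ .\]
Here and below the summation indices are nonnegative. Applying cyclicity to the
second term of $\tilde c_p$ we have
\begin{equation}\label{betaB}
\tilde c_p(X,Y)=4^p\sum_{k+l=2p+1}(-1)^l\Str\big(B^kXB^lY\big)=4^p\beta_B(X,Y) \ ,
\end{equation}
where the last equality is just $[B,X]=BX-XB$.

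\begin{lemma}\label{cob}
The 1-cochain $\tilde\eta_p(X)=\Str(B^{2p+1}X)$ satisfies
$\delta\tilde\eta_p=\beta_C$.
\end{lemma}

\begin{proof}
For $i+j=2p$ put $t_{ij}(X,Y)=\Str(B^i[C,X]B^jY)$. By \eqref{lie},
\begin{equation}\label{deriv}
2\Lie_X\tilde\eta_p(Y)=\Str\big([B^{2p+1},X]Y\big)+\sum_{i+j=2p}t_{ij}(X,Y) \ .
\end{equation}
The first term on the right equals $\tilde\eta_p([X,Y])$. It therefore cancels
from the coboundary, leaving
\begin{equation}\label{half}
(\delta\tilde\eta_p)(X,Y)=\frac12\sum_{i+j=2p}\big(t_{ij}(X,Y)-t_{ji}(Y,X)\big) \ .
\end{equation}
Since $C$ anticommutes with $B$ and $i+j$ is even,
\[[C,B^iXB^jY]=(-1)^iB^i[C,X]B^jY+B^iXB^j[C,Y] \ .\]
By \eqref{stokes} this gives $t_{ji}(Y,X)=-(-1)^it_{ij}(X,Y)$. So the terms of
\eqref{half} with $i$ odd vanish, and those with $i$ even add up to
$\beta_C(X,Y)$.
\end{proof}

\begin{theorem}[Hekmati--Mickelsson]\label{main}
The cocycle $\tilde c_p$ on $\gl_r$ is cohomologous to the cocycle
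\[c_p(X,Y)=-2\cdot4^p\sum_{i+j=p}\Str\big(B^{2i}\,dX\,B^{2j}\,Y\big) \ ,\]
which vanishes for all $B$ when $X$ and $Y$ are both upper triangular or both
lower triangular. In particular $c_p$ vanishes on
$L_q\mathfrak g_+\times L_q\mathfrak g_+$ and on
$L_q\mathfrak g_-\times L_q\mathfrak g_-$.
\end{theorem}

\begin{proof}
By \eqref{betaB}, Lemma \ref{cob} and $B-C=-2\epsilon$,
\[\tilde c_p-4^p\delta\tilde\eta_p=4^p(\beta_B-\beta_C)=-2\cdot4^p\beta_\epsilon=c_p \ .\]
If $X$ and $Y$ are upper triangular, then $dX$ is strictly upper triangular. As
$B^2$ is diagonal, $B^{2i}\,dX\,B^{2j}\,Y$ is also strictly upper triangular,
and its conditional trace is zero. The lower triangular case is the same.
\end{proof}

\begin{remark} \rm
The cochain $\tilde\eta_p$ is the one used in \cite{HM}. Hence $c_p$ is exactly
the cocycle constructed there.
\end{remark}

\section{Restriction to smooth loops}

The commutator of $\epsilon$ with $e^{inx}$ has trace norm $2|n|\dim V$, so
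smooth loops belong to $\gl_{1/2}$. In this section we take $r=\frac12$. Then $B$
and $dX$ are trace class, and the standard central extension of the smooth loop
algebra $L\mathfrak g$ is defined by the cocycle
\[\omega(X,Y)=\tfrac12\Tr(X\,dY)=-\tfrac12\Tr(dX\,Y) \ ,\]
see \cite{PS}. The relations \eqref{anti} and \eqref{lie} are symmetric in $B$
and $C$. Formally, then, $\beta_B$ should be a coboundary just as $\beta_C$ is.
But $C$ is not trace class, and the subtraction needed to make the cochain
finite produces $\omega$.

\begin{theorem}\label{smooth}
On $\gl_{1/2}$, and hence on $L\mathfrak g$, the cocycle $c_p$ is cohomologous to
$4^{2p+1}\omega$.
\end{theorem}

\begin{proof}
Since $C-2\epsilon=B$ is trace class, we can define
\[\zeta_k(X)=\Tr\big((C^{2k+1}-2^{2k+1}\epsilon)X\big) \ ,\qquad k\geq0 \ .\]
Apply the proof of Lemma \ref{cob} to $\zeta_k$, with $B$ and $C$ interchanged
and $k$ in place of $p$. The role of \eqref{stokes} is played by
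$\Tr\,[B,W]=0$, valid for all bounded $W$. The only change is that the first
term on the right of \eqref{deriv} is now
\[\Tr\big([C^{2k+1},X]Y\big)=\zeta_k([X,Y])+2^{2k+1}\Tr(dX\,Y)
=\zeta_k([X,Y])-4^{k+1}\omega(X,Y) \ .\]
We obtain
\begin{equation}\label{zeta}
(\delta\zeta_k)(X,Y)=\sum_{i+j=k}\Tr\big(C^{2i}[B,X]C^{2j}Y\big)-4^{k+1}\omega(X,Y) \ .
\end{equation}
To pass from $C^2$ to $B^2=4-C^2$, define numbers $a_k$ by
\[f(x)=4^{p+1}-(4-x)^{p+1}=\sum_{k=0}^pa_kx^{k+1} \ .\]
Then $\sum_ka_k4^{k+1}=f(4)=4^{p+1}$ and
\[\sum_{k=0}^pa_k\sum_{i+j=k}x^iy^j=\frac{f(x)-f(y)}{x-y}=\sum_{i+j=p}(4-x)^i(4-y)^j \ .\]
In the identity between the two outer polynomials, let $x$ and $y$ be left and
right multiplication by $C^2$, acting on $[B,X]$. Then \eqref{zeta} gives
$\sum_ka_k\delta\zeta_k=\beta_B-4^{p+1}\omega$, and so
\[c_p=4^p(\beta_B-\delta\tilde\eta_p)
=4^{2p+1}\omega+4^p\,\delta\Big(\sum_{k=0}^pa_k\zeta_k-\tilde\eta_p\Big) \ .\qedhere\]
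\end{proof}

\begin{remark} \rm
The factor $4^{2p+1}$ does not appear in \cite[Theorem 4.3]{HM}. It comes from
the normalization of $\tilde c_p$ and is visible already for $p=0$, where
$c_0=4\omega$. Dividing $c_p$ by it amounts to rescaling the abelian ideal, and
does not affect the vanishing property.
\end{remark}

\section*{Appendix: The cocycle identity}

That $\tilde c_p=4^p\beta_B$ is a cocycle is usually deduced from the descent
equations. It also follows from \eqref{lie} and \eqref{stokes}. The form
$\beta_B$ is antisymmetric by the definition of $\tilde c_p$, and
\[(\delta\beta_B)(X,Y,Z)=\sum_{\rm cycl}\big(\Lie_X\beta_B(Y,Z)-\beta_B([X,Y],Z)\big) \ ,\]
the sum being over the cyclic permutations of $X,Y,Z$. Put
\[u(X,Y,Z)=\sum_{i+j+k=2p}(-1)^k\Str\big(B^i[C,X]B^jYB^kZ\big) \ .\]
Differentiating the middle expression in \eqref{betaB} we find
\[2\Lie_X\beta_B(Y,Z)=\beta_B([X,Y],Z)+\beta_B([Z,X],Y)+u(X,Y,Z)-u(X,Z,Y) \ .\]
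The first two terms come from $[B,X]$ in \eqref{lie}, using
$\Str\,[B^kYB^lZ,X]=0$. The last two come from inserting $[C,X]$ into $B^k$ and
into $B^l$ respectively. Thus
\[2(\delta\beta_B)(X,Y,Z)=\sum_{\rm cycl}u(X,Y,Z)-\sum_{\rm cycl}u(X,Z,Y) \ .\]
For $i+j+k=2p$ the anticommutation relation gives
\begin{align*}
(-1)^j[C,B^iXB^jYB^kZ]={}&(-1)^kB^i[C,X]B^jYB^kZ+(-1)^iB^iXB^j[C,Y]B^kZ\\
&+(-1)^jB^iXB^jYB^k[C,Z] \ .
\end{align*}
Taking $\Str$, summing over $i,j,k$ and using \eqref{stokes}, we get
\[u(X,Y,Z)+u(Y,Z,X)+u(Z,X,Y)=0\]
for all $X,Y,Z$. Hence $\delta\beta_B=0$.

\end{document}
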